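# The heterotic G₂-system on nilmanifolds, nearly parallel G₂-manifolds and 3-Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a 7-dimensional nilmanifold of any step carries an invariant coclosed solution of the heterotic G₂-system if and only if it carries an invariant coclosed G₂-structure. In step two, every such structure is part of a solution. We also solve the system for every nearly parallel G₂-structure, and for a four-parameter family of G₂-structures on every 3-Sasakian 7-manifold.

## 1. Introduction

Let $\varphi$ be a G₂-structure with metric $g$, dual form $\psi=\star\varphi$ and torsion forms $\tau_i$. Let $A$ be a connection on a principal $K$-bundle, and $B$ a non-degenerate Ad-invariant symmetric form on $\mathfrak k$. As in [dBFM], the *heterotic G₂-system* is
$$d\psi=4\tau_1\wedge\psi,\qquad F_A\wedge\psi=0,\qquad dT=B(F_A\wedge F_A),\tag{1}$$
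where
$$T=\tfrac16\star(d\varphi\wedge\varphi)\,\varphi-\star d\varphi+4\star(\tau_1\wedge\varphi).\tag{2}$$
The first equation holds exactly when $\varphi$ is preserved by a connection with totally skew torsion. This *characteristic connection* $\nabla^c$ is unique and has torsion $T$ [FI].

We call $\varphi$ *heterotic* if (1) holds for some $(K,B,A)$. This property is scale invariant. We call $\varphi$ *purely coclosed* if $d\psi=0$ and $\tau_0=0$.

### Previous results

On nilmanifolds, the first solutions are due to Fernández, Ivanov, Ugarte and Villacampa [FIUV]. Del Barco, Fowdar and Moreno [dBFM, Theorem 1.1] solve (1) for particular coclosed structures on seven 2-step Lie algebras. Moroianu, Raffero and Vezzoni [MRV] use torus bundles to find a solution for each 2-step algebra admitting a coclosed structure. These results all concern step two and specially chosen $\varphi$.

In positive curvature, Ivanov and Ivanov [II] treat the round $S^7$, and Nölle [No] studies the Bianchi identity on naturally reductive spaces. De la Ossa and Galdeano [dOG] treat the squashings of $S^7$ and $N^{1,1}$ other than the nearly parallel one. Theorem 1.2 of [dBFM] treats three structures $\varphi_{ts},\widehat\varphi_{ts},\varphi_{np}$ on the same two manifolds. For $\varphi_{ts}$ it uses a pairing that is not Ad-invariant, and a fourth structure $\widehat\varphi_{np}$ is left open.

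Galdeano and Stecker [GS] allow inhomogeneous manifolds. Their exact solutions live on degenerate 3-$(\alpha,\delta)$-Sasaki manifolds, which are not 3-Sasakian. The recent existence theorem of [CGMT] concerns a different regime, near torsion-free structures with $b_1=0$.

### New results

**Theorem A.** *Let $M=\Gamma\backslash N$ be a 7-dimensional nilmanifold with Lie algebra $\mathfrak n$, of any step and with any lattice.*

1. *$M$ carries an invariant heterotic G₂-structure with exact $\tau_1$ if and only if $\mathfrak n$ admits a coclosed G₂-structure.*
2. *If $b_1(M)\ge4$, in particular if $\mathfrak n$ is 2-step, then every invariant coclosed G₂-structure is heterotic. The gauge algebra can be taken reductive if $[\mathfrak n,\mathfrak n]$ lies in an associative 3-plane, or if $\mathfrak n$ is 2-step and not isomorphic to $\mathfrak n_{7,3,A}=(0,0,0,0,12,13,14)$.*
3. *If $b_1(M)=3$, every invariant purely coclosed structure is heterotic. If $b_1(M)=2$, this holds for a dense subset of them.*

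Exactness of $\tau_1$ is the condition that a dilaton exists. By [BGM, BP], the algebras in part 1 occur in every step up to six, and they include all 6-step algebras.

**Theorem B.** *Let $\varphi$ be any nearly parallel G₂-structure, $d\varphi=\tau_0\psi$ with $\tau_0\neq0$. Then the metric connection $\nabla'_xy=\nabla^g_xy+\frac{\tau_0}4\,x\times y$ is a G₂-instanton, as is $\nabla^c$, and*
$$dT=\frac{\alpha'}4\big(\operatorname{tr}R^c\wedge R^c-\operatorname{tr}R'\wedge R'\big),\qquad\alpha'=\frac{24}{\tau_0^2}.$$
*In particular, $\varphi$ is heterotic with gauge group $\mathrm G_2\times\mathrm{SO}(7)$.*

This solves the more restrictive system of [dOG, GS], which requires an instanton on $TM$ and $\alpha'>0$. It includes the squashing missing from [dOG].

On a 3-Sasakian 7-manifold write $d\eta^a=2(\eta^b\wedge\eta^c+\omega_a)$, as in [dBFM]. Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. For $t\in(\mathbb R\setminus0)^3$ put
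$$\varphi_t=t_1t_2t_3\,\eta^{123}-\sum t_a\,\eta^a\wedge\omega_a .$$
Up to scale, $\varphi_{ts},\widehat\varphi_{ts},\varphi_{np},\widehat\varphi_{np}$ correspond to $t=(-1,-1,1)$, $(1,1,1)$, $-\frac1{\sqrt5}(1,1,1)$ and $\frac1{\sqrt5}(1,1,-1)$.

**Theorem C.** *On every 3-Sasakian 7-manifold, every $\varphi_t$ is heterotic. The gauge group can be taken reductive if $\sum1/t_a\ne0$. It can be taken compact if $t_1=t_2=t_3$, and for each of $\varphi_{ts},\widehat\varphi_{ts},\varphi_{np},\widehat\varphi_{np}$.*

All our pairings are Ad-invariant and non-degenerate. As in [dBFM], they may be indefinite. Outside the cases stated, our gauge groups need not be reductive. When $b_1\le3$ we do not decide whether *every* invariant coclosed structure is heterotic.

The main tool is Proposition 1, which makes the Bianchi identity automatic for an instanton whose connection form is isometric. On a Lie group, this reduces (1) to an equation that sees the bracket only through a $7\times7$ matrix $S$. We can therefore solve it on a simpler Lie algebra with the same $S$.

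## 2. A criterion

We use the conventions of [Br, dBFM]. Let $V=\mathbb R^7$, and identify vectors with covectors. Define $g(x\times y,z)=\varphi(x,y,z)$ and $L_x=x\times\cdot$. Define $\pi:\Lambda^2V\to V$ by $\pi(x\wedge y)=x\times y$. Then
$$\beta\wedge x\wedge\psi=g(\pi\beta,x)\,\mathrm{vol}.\tag{3}$$
So $\ker\pi=\mathfrak g_2$, and the instanton equation is $\pi F_A=0$. Cyclic sums are denoted by $\mathfrak S$.

Suppose $\varphi$ is induced by an $H$-structure, $H\subset\mathrm G_2$, with solder form $\theta$. Let $\nabla$ be an $H$-connection with curvature $R$ and torsion $\Theta$. Given a symmetric 2-tensor $G$ and a 3-form $C$, put
$$\nu(x,y,z)=G(\Theta(x,y),z)+C(x,y,z),\qquad \gamma(G,C)=\mathfrak S\,G(\Theta(x,y),z)+2C .$$
Call $(G,C)$ *admissible* if $\nu(\cdot,\cdot,z)\in\mathfrak g_2$ for all $z$. Admissible pairs form a vector space.

Let $j:H\to K$ be a homomorphism, and let $Y:V\to\mathfrak k$ be an $H$-equivariant linear map with $B(j\mathfrak h,YV)=0$. The $K$-connection $A=j\nabla+Y\theta$ has curvature
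$$F_A(x,y)=jR(x,y)+Y\Theta(x,y)+[Yx,Yy].\tag{4}$$

**Proposition 1.**

1. *The first equation of (1) holds if and only if $(g,C)$ is admissible for some $C$. In that case $T=\gamma(g,C)$.*
2. *If $A$ is an instanton, then $G=Y^*B$ and $C=B([Y\cdot,Y\cdot],Y\cdot)$ form an admissible pair, and*
$$d\gamma(G,C)=B(F_A\wedge F_A)-B(jR\wedge jR).$$

*Hence, if $A$ is an instanton and $Y^*B=g$, then $dT=B(F_A\wedge F_A)-B(jR\wedge jR)$.*

*Proof.* 1. The connections preserving $\varphi$ are those of the form $g(\widetilde\nabla_zx,y)=g(\nabla_zx,y)+\nu(x,y,z)$ with $\nu(\cdot,\cdot,z)\in\mathfrak g_2$. The torsion of $\widetilde\nabla$ is
$$g(\Theta(x,y),z)-\nu(x,y,z)+\mathfrak S\nu .$$
It is totally skew exactly when $C=\nu-g(\Theta,\cdot)$ is a 3-form. It then equals $\mathfrak S\nu-C=\gamma(g,C)$.

2. By (4), $\nu(x,y,z)=B(F_A(x,y),Yz)$, so the pair is admissible. With $a=Y\theta$, the Chern–Simons transgression form from $j\nabla$ to $A$ is
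$$2B(a\wedge jR)+B(a\wedge Y\Theta)+\tfrac13B(a\wedge[a\wedge a]).$$
Its three terms are $0$, $\mathfrak S\,G(\Theta,\cdot)$ and $2C$. ∎

### Proof of Theorem B

Put $k=\tau_0/6$, so that $T=k\varphi$ and $\nabla^c=\nabla^g+\frac k2L$. The connection $\nabla^c$ of a nearly parallel structure is an instanton [HN].

Take $H=\mathrm G_2$, $\nabla=\nabla^c$, $K=\mathrm{SO}(7)$ and $Y=kL$. Then $A=\nabla'$, and
$$R'(x,y)=R^c(x,y)+k^2\big(L_{x\times y}+[L_x,L_y]\big).$$
So $\nabla'$ is an instanton provided that
$$\sum_{p<q}\varphi_{ipq}[L_{e_p},L_{e_q}]=-3L_{e_i}.$$
By Schur's lemma, the left side is a fixed multiple of $L_{e_i}$. Take $\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}$ and $i=1$. The three commutators send $e_2$ to $e_3$, $-2e_3$ and $-2e_3$, so the multiple is $-3$.

Since $\operatorname{tr}L_xL_y=-6g(x,y)$, the form $B=-\frac1{6k^2}\operatorname{tr}$ satisfies $Y^*B=g$. Proposition 1 gives the stated identity. ∎

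On the round $S^7$, $\nabla'$ is the classical flat connection with skew torsion; compare [AF].

## 3. Models

Let $S\in\operatorname{End}V$. A *model for $S$* consists of a finite-dimensional Lie algebra $\mathfrak k$, a non-degenerate invariant symmetric form $B$, and a linear map $Y:V\to\mathfrak k$ such that
$$\sum_iYe_i\otimes Se_i+\sum_{p<q}[Ye_p,Ye_q]\otimes(e_p\times e_q)=0.\tag{5}$$
If $\nabla$ is an instanton and $\pi\Theta^i=Se_i$, then (5) says precisely that the curvature (4) satisfies $\pi F_A=0$.

We call $Y^*B$ the *Gram form* of the model. Taking direct sums and rescaling $B$ shows that the Gram forms make up a vector space $\mathcal G(S)$. A complex model gives a real one on replacing $B$ by $\operatorname{Re}B$.

For a Lie algebra $\mathfrak n$ with a G₂-structure, identify $\mathfrak n$ with $V$ and define
$$S\xi=\pi(d\xi).$$

**Lemma 2.**

1. *If $g\in\mathcal G(S)$, then $\varphi$ is heterotic on every quotient $\Gamma\backslash N$, with an invariant connection on the trivial bundle.*
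2. *$d\varphi\wedge\varphi=2\operatorname{tr}S\;\mathrm{vol}$.*
3. *If $\mathfrak n$ is unimodular, then $\varphi$ is coclosed if and only if $S$ is symmetric. In that case $\operatorname{im}S\subset\mathfrak n':=[\mathfrak n,\mathfrak n]$.*

*Proof.* 1. Apply Proposition 1 with $H=1$ and the flat connection of the invariant frame. Here $\Theta^i=de^i$.

2. Use $d\varphi=\sum de^i\wedge(e_i\lrcorner\varphi)$ and $(e_i\lrcorner\varphi)\wedge\varphi=2\star(e_i\lrcorner\varphi)$.

3. All invariant 6-forms are closed. Expanding $d(\xi\wedge\xi'\wedge\psi)=0$ and using (3) gives
$$\xi\wedge\xi'\wedge d\psi=\big(g(S\xi',\xi)-g(S\xi,\xi')\big)\mathrm{vol}.$$
Finally, $S$ kills the space $(\mathfrak n')^\perp$ of closed 1-forms. ∎

### Associative splittings

Let $E=\langle e_1,e_2,e_3\rangle$ be associative, with $e_3=e_1\times e_2$, and let $\mathcal H=E^\perp$. Then $\varphi=e^{123}-\sum e^a\wedge\omega_a$, where $\omega_a=g(I_a\cdot,\cdot)$ on $\mathcal H$ and $I_1I_2=I_3$. For $v\in\mathcal H$,
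$$\pi(e^{bc})=e_a,\qquad\pi(\omega_a)=-2e_a,\qquad\pi\big(v\lrcorner(e^a\wedge\omega_a)\big)=-v.\tag{6}$$

Let $H=\mathrm{SU}(2)$ be the pointwise stabiliser of $E$. The module $V$ has no adjoint summand. So $\pi$ kills every $H$-equivariant 2-form with values in $\mathfrak h$ or $\mathfrak h^*$, and the condition $B(j\mathfrak h,YV)=0$ is automatic.

Identify $\mathcal H$ with $\mathbb H$ so that $I_av=-vi_a$, where $i_1,i_2,i_3$ are the imaginary units. Write $\mathfrak{sp}(2)=\mathfrak h\oplus V$ by means of $e_a=\operatorname{diag}(-i_a,0)$ and $v=\left(\begin{smallmatrix}0&-\bar v\\ v&0\end{smallmatrix}\right)$. Then
$$[e_b,e_c]=-2e_a,\qquad[e_a,v]=-I_av,\qquad[v,v']\equiv-2\sum\omega_a(v,v')e_a\pmod{\mathfrak h}.\tag{7}$$
The invariant form $-\operatorname{Re}\operatorname{tr}$ restricts on $V$ to $g_E+2g_{\mathcal H}$.

**Proposition 3.** *If $S$ is symmetric and its image lies in an associative plane $E$, then $g$ is the Gram form of a reductive model.*

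*Proof.* Choose the basis of $E$ so that $Se_a=2\lambda_ae_a$. By (5)–(7), the following are models.

- The projection onto $\mathcal H$, or onto $\mathbb Re_a$ when $\lambda_a=0$, with abelian target.
- If all $\lambda_a\ne0$, the projection onto $E$, with bracket $[e_b,e_c]=-2\lambda_ae_a$ and form $B=\sum(e^a)^2/\lambda_a$.
- The map $Ye_a=x_ae_a$, $Yv=yv$ into $\mathfrak{sp}(2)\otimes\mathbb C$, whenever
$$\sum x_a=0,\qquad\lambda_ax_a=x_bx_c-2y^2.\tag{8}$$

Their Gram forms have the shape $\sum G_a(e^a)^2+G_0g_{\mathcal H}$, with $G_a=x_a^2$ in the last case. Let $\mathcal V\subset\mathbb C^3$ be the complex span of the vectors $(G_a)$. It suffices to show that $\mathbf 1=(1,1,1)\in\mathcal V$.

On the plane $\Pi=\{\sum x_a=0\}\subset\mathbb C^3$ consider the cubic
$$f(x)=\sum\lambda_ax_a^2(x_b-x_c).$$
Up to sign, it is the determinant of $\mathbf 1$, $(\lambda_ax_a)$ and $(x_bx_c)$. For $0\neq x\in\Pi$ we have $(x_bx_c)\notin\mathbb C\mathbf 1$. Indeed, if all $x_bx_c=w$, then all $x_a^2=-2w$, so $w^2=4w^2$ and $x=0$.

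If $f(x)=0$ and $(\lambda_ax_a)\notin\mathbb C\mathbf 1$, it follows that a non-zero multiple of $x$ solves (8) for some $y$. Thus
$$f(x)=0,\ \ (\lambda_ax_a)\notin\mathbb C\mathbf 1\quad\Longrightarrow\quad(x_a^2)\in\mathcal V.\tag{9}$$
The $x_a^2$ are a basis of the quadratic forms on $\Pi$. So two or three distinct lines in $\Pi$ give independent vectors $(x_a^2)$.

The case $\lambda=0$ is trivial. If only $\lambda_3\neq0$, use $x=(1,1,-2)$ and the abelian models. Assume from now on that at least two $\lambda_a$ are non-zero.

If $n$ is a root of $f$ with $p=n_1n_2n_3\ne0$, factor $f=q\cdot\sum n_a(x_b-x_c)$ with $q=\sum q_ax_a^2$. Evaluating at $(x_a,x_b,x_c)=(0,1,-1)$ gives
$$3n_a(q_b+q_c)=-(\lambda_b+\lambda_c).\tag{10}$$
The form $q$ has two distinct zero lines exactly when $\sum q_bq_c\neq0$. Their vectors $(x_a^2)$ then span $(q_a)^\perp$.

*Case 1: all $\lambda_a\neq0$ and $\sum1/\lambda_a=0$.* Take $n=(1/\lambda_a)$. By (10), $(q_a)$ is a non-zero multiple of $n$. Since $\sum n_bn_c<0$ and $\sum n_a^3=3p\ne0$, the form $q$ has two zero lines, both different from $\mathbb Cn$. By (9), $n^\perp\subset\mathcal V$. Also $n\in\mathcal V$, so $\mathcal V=\mathbb C^3$.

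*Case 2: otherwise.* Now (9) applies to every root. We are done unless $f$ has a multiple root $n$, which we may take real.

If $n_1=0$, then $\lambda_3=-\lambda_2\neq0$ and
$$f=x_1\big(\lambda_1x_1(x_2-x_3)-\lambda_2(x_2^2+x_2x_3+x_3^2)\big),$$
so the root is simple. The same holds for the other indices, and hence $p\ne0$.

Normalise $\sum n_a^2=6$, so that $n_bn_c=n_a^2-3$ and $n_a^2\le4$. Then $\lambda_an_a=\mu(n_a^2+\kappa)$ for some $\mu\ne0$ and $\kappa$. Equation (10) gives $q_a=\frac\mu3(\frac12-\kappa n_a/p)$, and $q(n)=0$ forces $\kappa=1$. Hence all $\lambda_a\neq0$, and
$$\sum\frac{q_a}{\lambda_a}=\frac1{6p}\sum\frac{n_a^2(n_a^2-5)}{1+n_a^2}\ne0 .$$
If $q$ has two zero lines, this shows $\mathcal V=\mathbb C^3$. Otherwise $p^2=4$, and $n=\pm(1,1,-2)$ up to order. Then $\mathcal V$ contains $(1,1,4)$ and $(1/\lambda_a)\propto(5,5,-4)$, and therefore $\mathbf 1$. ∎

## 4. Proof of Theorem C

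A 3-Sasakian 7-manifold has an $H$-structure with $H=\mathrm{SU}(2)$, and its cone is hyperkähler. Restricted to $M$, the Levi-Civita connection of the cone is an $\mathrm{Sp}(2)$-connection $\nabla+\theta$. Here $\nabla$ is an $H$-connection, the canonical connection of [HN], and $\theta$ is the solder form of the 3-Sasakian metric.

The curvature of the cone kills the radial vector. By pair symmetry it therefore lies in $\mathfrak h\otimes\mathfrak h$. So the cone connection is an instanton for every $\varphi_t$. Its Gram form is
$$G_*=\sum(\eta^a)^2+2g_{\mathcal H}.$$

The $\mathfrak h$-component of (4) now shows that $\nabla$ is an instanton for every $\varphi_t$. The $V$-component and (7) give its torsion. The vertical components are $d\eta^a$, and the component along $v\in\mathcal H$ is $v\lrcorner\sum\eta^a\wedge\omega_a$.

Pass to the coframe $e^a=t_a\eta^a$ of $\varphi_t$. By (6), $\pi\Theta^i=Se_i$ for the constant matrix
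$$Se_a=2\lambda_ae_a,\quad S|_{\mathcal H}=-\sigma,\qquad\text{where}\quad\lambda_a=t_a\Big(\frac1{t_bt_c}-2\Big),\quad\sigma=\sum\frac1{t_a}.$$

It suffices to write $g$ as a linear combination of Gram forms of models that are equivariant for homomorphisms $j$ from $H$. Proposition 1 then gives the solution $A\oplus\nabla$, with pairing $B\oplus(-j^*B)$. Factors that receive coefficient zero are omitted.

**The case $\sigma\ne0$.** Put $w_a=-\sigma\lambda_a$. Let $\mathfrak k_a=(\mathfrak h\oplus\mathbb RI_a)\oplus\mathcal H$ be $\mathfrak{su}(3)$ if $w_a>0$, and $\mathfrak{su}(2,1)$ if $w_a<0$. Normalise $B(I_a,I_a)=1$, and scale the embedding of $\mathcal H$ so that $B|_{\mathcal H}=w_ag_{\mathcal H}$. By invariance, the $I_a$-component of $[v,v']$ is $w_a\omega_a(v,v')$.

Set $Ye_a=-\sigma I_a$, $Ye_b=Ye_c=0$ and $Yv=v$. By (6), the $I_a$-component of (5) is $-2(\sigma\lambda_a+w_a)e_a=0$. The component along $v\in\mathcal H$ is $-\sigma v+\sigma v=0$. So this is a model, with Gram form
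$$G^{(a)}=\sigma^2(e^a)^2+w_ag_{\mathcal H}.$$
If $w_a=0$, the abelian model $Y=\sigma e^a$ has this Gram form. Now
$$G_*-\sum_a\frac{G^{(a)}}{\sigma^2t_a^2}=\frac3{\sigma t_1t_2t_3}\,g_{\mathcal H}\neq0 .$$
Hence $G_*$ and the $G^{(a)}$ span $g_{\mathcal H}$ and all $(e^a)^2$, and so they span $g$. The gauge group is reductive.

**The case $\sigma=0$.** Use the models in the proof of Proposition 3. They are equivariant for the standard or the trivial $j$, except for the abelian model $\mathcal H$. Replace that one by $\mathfrak h\ltimes(\mathcal H\oplus\mathfrak h^*)$, where $[v,v']\in\mathfrak h^*$ is the functional $h\mapsto g(hv,v')$. Let $B$ be $g_{\mathcal H}$ plus the duality pairing. The projection onto $\mathcal H$ is again a model, with Gram form $g_{\mathcal H}$.

**Compact gauge groups.** If $t_1=t_2=t_3$, the $\lambda_a$ are equal. The projection onto $E$, with $[e_b,e_c]=-2\lambda_ae_a$, is then a model of compact type with Gram form $g_E$. This form and $G_*$ span $g$, which covers $\widehat\varphi_{ts}$ and $\varphi_{np}$. For $\widehat\varphi_{np}$ we have $w=(7,7,3)$, so every $\mathfrak k_a$ is $\mathfrak{su}(3)$. Finally, $\varphi_{ts}$ is nearly parallel, so Theorem B applies. ∎

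## 5. Models from an auxiliary Lie algebra

The Lie algebra in the next lemma is a quadratic extension in the sense of Kath and Olbrich [KO]. The lemma holds over $\mathbb R$ and over $\mathbb C$.

**Lemma 4.** *Let $\mathfrak l$ be any Lie algebra structure on $V$ with $\pi\circ d=S$, and let $(G,C)$ be admissible for $\Theta=-[\cdot,\cdot]_{\mathfrak l}$. Let $\mathfrak a$ be an $\mathfrak l$-module with a non-degenerate invariant symmetric form. If a cocycle $F\in\mathfrak g_2\otimes\mathfrak a$ satisfies $\langle F\wedge F\rangle=d\gamma(G,C)$, then $G$ is the Gram form of a model for $S$.*

*Proof.* Write $\gamma=\gamma(G,C)$. On $\mathfrak k=\mathfrak l\oplus\mathfrak a\oplus\mathfrak l^*$, let $B$ be the duality pairing plus the form on $\mathfrak a$. Define the non-zero brackets by
$$[x,y]=[x,y]_{\mathfrak l}+F(x,y)+\tfrac12\gamma(x,y,\cdot),\qquad[x,a]=xa-\langle F(x,\cdot),a\rangle,$$
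$$[a,a']=\langle\,\cdot\,a,a'\rangle,\qquad[x,\xi]=-\xi([x,\cdot]_{\mathfrak l}).$$

The form $B$ is invariant, so the Jacobi identity is the vanishing of the 4-form $\mathfrak S_{x,y,z}B([x,y],[z,w])$. On $\mathfrak l^4$ this form is $\frac12(\langle F\wedge F\rangle-d\gamma)=0$. On $\mathfrak l^3\mathfrak a$ it vanishes because $F$ is a cocycle, on $\mathfrak l^2\mathfrak a^2$ because $\mathfrak a$ is a module, and on $\mathfrak l^3\mathfrak l^*$ by the Jacobi identity of $\mathfrak l$. The other components vanish termwise.

Put $Yx=x+\frac12G(x,\cdot)$. Then $Y^*B=G$. The $\mathfrak l^*$-component of $[Yx,Yy]-Y[x,y]_{\mathfrak l}$, evaluated on $z$, is
$$\tfrac12\gamma(x,y,z)+\tfrac12\mathfrak S\,G([x,y]_{\mathfrak l},z)-G([x,y]_{\mathfrak l},z)=\nu(x,y,z).$$
Its only other component is $F(x,y)$. Both are killed by $\pi$, which is (5). ∎

Now let $S$ be symmetric and let $u\in\ker S$ be a unit vector. Put $U=u^\perp$ and $J=L_u|_U$, and write
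$$\varphi=u\wedge\omega+\Omega_+,\qquad\psi=\tfrac12\omega^2-u\wedge\Omega_- .$$
Endomorphisms of $U$ act on forms as derivations. Put $D=-JS\in\mathfrak{sp}(U,\omega)$, and define an almost abelian Lie algebra $\mathfrak l$ by
$$du=0,\qquad d\xi=u\wedge D\xi\quad(\xi\in U).$$
Then $\pi(d\xi)=JD\xi=S\xi$. Also $d\psi=0$ and $d\varphi=u\wedge D\Omega_+$.

Since $\operatorname{tr}D=0$, we have $\star_UD=-D^{\mathsf T}\star_U$, so $-\star d\varphi=D^{\mathsf T}\Omega_-$. Put $\delta=-\frac13\operatorname{tr}S$. Then $D-D^{\mathsf T}\in\delta J+\mathfrak{su}(3)$, and $J\Omega_-=-3\Omega_+$. By (2) and Lemma 2, on $\mathfrak l$ we have
$$T=D\Omega_-+3\delta\,\Omega_+-\delta\varphi,\qquad dT=u\wedge(D^2\Omega_-+2\delta D\Omega_+).\tag{11}$$
By Proposition 1, $T=\gamma(g,C)$ for an admissible pair $(g,C)$. Admissibility and this identity are linear in $(S,C)$. So they extend to complex symmetric $S$ with $Su=0$, and so does (11).

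**Proposition 5.** *If $S$ is symmetric of rank at most 3, then $g\in\mathcal G(S)$.*

*Proof.* By Proposition 3 we may assume that $\operatorname{im}S$ is a non-associative 3-plane. Choose an orthonormal basis of it with $Sp_a=-\alpha_ap_a$, where $\alpha_a\ne0$. Choose $u$ orthogonal to the six vectors $p_a$ and $p_b\times p_c$, and put $q_a=Jp_a$.

Then $(p_a,q_a)$ is a unitary basis of $U$, with $Dp_a=\alpha_aq_a$ and $Dq_a=0$. Moreover $\Omega_++i\Omega_-=e^{i\vartheta}\bigwedge_a(p_a+iq_a)$ for some $\vartheta$. Put $\mathsf c=\cos\vartheta$ and $\mathsf s=\sin\vartheta\ne0$. Omitting wedges, write
$$P=p_1p_2p_3,\quad Q=q_1q_2q_3,\quad X_a=p_aq_bq_c,\quad Z_a=q_ap_bp_c .$$
Then
$$\Omega_+=\mathsf c\Big(P-\sum X_a\Big)-\mathsf s\Big(\sum Z_a-Q\Big),\qquad\Omega_-=\mathsf s\Big(P-\sum X_a\Big)+\mathsf c\Big(\sum Z_a-Q\Big),$$
and
$$\begin{gathered}\pi(up_a)=q_a,\qquad\pi(uq_a)=-p_a,\qquad\pi(p_bp_c)=-\pi(q_bq_c)=\mathsf cp_a-\mathsf sq_a,\\ \pi(p_bq_c)=\pi(q_bp_c)=-\mathsf sp_a-\mathsf cq_a.\end{gathered}\tag{12}$$

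The forms $F_a=q_bq_c-u(\mathsf sp_a+\mathsf cq_a)$ are closed on $\mathfrak l$ and lie in $\mathfrak g_2$. Their squares are $F_a^2=-2u(\mathsf sX_a+\mathsf cQ)$. Let $\equiv$ denote equality modulo the span of these squares. We compute
$$D^2\Omega_-=2\sum\alpha_b\alpha_c(\mathsf sX_a+\mathsf cQ),\qquad D\Omega_+=\mathsf c\sum\alpha_a(Z_a-Q)-\mathsf s\sum(\alpha_b+\alpha_c)X_a .$$
By (11), $dT\equiv2\delta\mathsf c\,\Xi$, where $\Xi=u\sum\alpha_a(Z_a+Q)$.

Put $x=\cos\frac\vartheta2\ne0$, $y=-\sin\frac\vartheta2$ and $\xi_a=xp_a+yq_a$. By (12), $\pi(\xi_b\xi_c)=p_a$. Take the Lie algebra $[\epsilon_b,\epsilon_c]=x\alpha_a\epsilon_a$, with the diagonal invariant form $B_1(\epsilon_a,\epsilon_a)=1/\alpha_a$. The connection $A_1=\sum\xi_a\epsilon_a$ on $\mathfrak l$ has curvature $\sum x\alpha_a(uq_a+\xi_b\xi_c)\epsilon_a$, so it is an instanton. Furthermore,
$$B_1(F_{A_1}\wedge F_{A_1})=2x^2u\sum\alpha_a\big(x^2Z_a+xy(X_b+X_c)+y^2Q\big)\equiv2x^4\,\Xi .$$

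Let $(G_1,C_1)$ be its admissible pair, so that $G_1\in\mathcal G(S)$. Put $\kappa=\delta\mathsf c/x^4$. Then
$$d\gamma(g-\kappa G_1,\,C-\kappa C_1)=\sum\kappa_aF_a^2$$
for some constants $\kappa_a$. Apply Lemma 4 with a trivial module, using those $F_a$ with $\kappa_a\ne0$. This gives $g-\kappa G_1\in\mathcal G(S)$. ∎

For higher rank, consider the quadratic form
$$\rho(u)=\operatorname{tr}\big((L_uS)^2\big)\qquad\text{on }\mathcal K=\ker S .$$
Call $S$ *exceptional* if $\rho$ is a non-zero multiple of $g|_{\mathcal K}$.

**Proposition 6.** *Let $S$ be symmetric and traceless. Then $g\in\mathcal G(S)$ in each of the following cases:*

1. *$\dim\mathcal K\ge2$ and $S$ is not exceptional;*
2. *$\dim\mathcal K=3$ and $\varphi|_{\mathcal K}=0$.*

*Proof.* We work over $\mathbb C$. Let $W=\Lambda^3_0U$ be the 14-dimensional space of primitive 3-forms. It is symplectic under the wedge product.

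**Claim.** *If some traceless self-adjoint $\mathcal E\in\operatorname{End}W$ commutes with $D$ and satisfies $\mathcal E\Omega_-=D^2\Omega_-$, then $g$ is the Gram form of a complex model.*

For $\Omega\in W$ and a primitive 2-form $\beta\in\Lambda^2_0U$, define $\lambda_\Omega(\beta)\in U$ by $\lambda_\Omega(\beta)\wedge\frac12\omega^2=\beta\wedge\Omega$. Then $\hat\beta=\beta+u\wedge\lambda_{\Omega_-}(\beta)$ satisfies $\hat\beta\wedge\psi=0$.

Let $\mathcal Q\subset S^2\Lambda^2_0U$ be the irreducible $\mathfrak{sp}(U)$-module of highest weight $(2,2,0)$. It has dimension 90, so the wedge map $\mathcal Q\to\Lambda^4U$ vanishes. Define an equivariant map
$$\Phi:\mathcal Q\to\operatorname{Hom}(W,\Lambda^3U),\qquad\Phi\Big(\sum\beta_i\otimes\beta_i\Big)\Omega=2\sum\lambda_\Omega(\beta_i)\wedge\beta_i .$$
It is non-zero: in a symplectic basis, take the highest weight vector $q_2q_3\otimes q_2q_3$ and $\Omega=p_1p_2p_3$.

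The target of $\Phi$ is $\Lambda^2W\oplus S^2W\oplus(W\otimes U)$. The first summand splits into irreducibles of dimensions $1$ and $90$. The second splits into dimensions $21$ and $84$, and the third has dimension $84$. Hence $\Phi$ is an isomorphism onto the 90-dimensional summand, which consists of the traceless self-adjoint endomorphisms of $W$.

So $\Phi^{-1}\mathcal E$ is $D$-invariant. Write it as $\sum_{i=1}^r\beta_i\otimes\beta_i$ with independent $\beta_i$. Then $D\beta_i=\sum M_{ij}\beta_j$ with $M$ skew. Let $x\in\mathfrak l$ act on $\mathfrak a=\mathbb C^r$ by $-u(x)M$. Then $F=(\hat\beta_i)$ is a cocycle, and
$$\langle F\wedge F\rangle=u\wedge\mathcal E\Omega_-=dT$$
by (11) with $\delta=0$. Lemma 4 proves the claim.

*Case 1.* Diagonalising $\rho$ gives $u\in\mathcal K\otimes\mathbb C$ with $g(u,u)=1$ and $\rho(u)=0$. The group $\mathrm G_2^{\mathbb C}$ is transitive on the quadric $g(u,u)=1$. It preserves $g$, and (5) is equivariant under it. So we may assume that $u$ is real, at the price of making $S$ complex.

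If $\pm\epsilon_i$ are the weights of $U$, those of $W$ are $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and $\pm\epsilon_i$. Thus $\operatorname{tr}_WD^2=5\operatorname{tr}_UD^2=5\rho(u)=0$. Take $\mathcal E=D^2$.

*Case 2.* We may assume that $S$ is exceptional. We have an orthogonal splitting $V=\mathcal K\oplus\mathcal P\oplus\mathbb Rw$, with $\mathcal P=\mathcal K\times\mathcal K$ and $|w|=1$.

Let $u,k_2,k_3$ be an orthonormal basis of $\mathcal K$, and put $p=k_2\times k_3$. The compression of $L_u$ to $\mathcal K^\perp$ is the rotation generator of the plane $\langle p,w\rangle$. Viewing $S$ as a bilinear form, we get
$$\rho(u)=-2\big(S(p,p)S(w,w)-S(p,w)^2\big).$$
This is a non-zero constant as $p$ ranges over the unit sphere of $\mathcal P$. Hence $S(w,w)\ne0$, and there is $\mu\ne0$ such that
$$S\tilde p=\mu p\quad\text{for all }p\in\mathcal P,\qquad\text{where }\tilde p=p-\frac{S(p,w)}{S(w,w)}\,w.$$

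Fix $u$, and put $p_i=Jk_i$ for $i=2,3$. Then $D\tilde p_i=\mu k_i$, $Dk_i=0$, $\omega(k_i,\tilde p_j)=\delta_{ij}$ and $\omega(k_2,k_3)=0$. So $U_0=\langle k_2,k_3,\tilde p_2,\tilde p_3\rangle$ is symplectic and $D$-invariant, and $\omega(Dx,x)\ne0$ for $x\in U_0\setminus\ker D$. Every vector of $U_0$ therefore lies in a $D$-invariant symplectic plane $\langle x,Dx\rangle$.

Split $\omega=\omega'+\omega''$ along $U_0$ and its symplectic complement. The map $x\mapsto x\wedge(\omega'-\omega'')$ embeds $U_0$ in $W$. It is $D$-equivariant and symplectic up to a non-zero factor.

The symplectic projection of $\Omega_-$ to this copy of $U_0$ lies in a $D$-invariant symplectic plane. Let $\Lambda$ be the symplectic complement of that plane in $U_0$. The symplectic projection $\operatorname{pr}_\Lambda\in\operatorname{End}W$ is self-adjoint, commutes with $D$, kills $\Omega_-$ and has trace 2. Take
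$$\mathcal E=D^2-\tfrac12(\operatorname{tr}_WD^2)\operatorname{pr}_\Lambda.\qquad∎$$

## 6. Nilmanifolds

In this section $\mathfrak n$ is nilpotent and non-abelian. With the orientation fixed, the coclosed structures near a given one are parametrised by the closed 4-forms near $\psi$.

Suppose $\varphi$ is purely coclosed. Then $d\varphi\in\Lambda^4_{27}$. Also $d\varphi\neq0$, because $\mathfrak n$ has no Ricci-flat metric [Mi]. Along $\psi+\varepsilon\,d\varphi$ we have $\dot\varphi=-\star d\varphi$ [Br]. Hence
$$\frac d{d\varepsilon}\Big|_{0}(\varphi\wedge d\varphi)=2\dot\varphi\wedge d\varphi=-2|d\varphi|^2\,\mathrm{vol}\ne0.\tag{13}$$
So the purely coclosed structures form a smooth hypersurface among the coclosed ones.

For step at most four, the next lemma was proved case by case in [BGM]; see [BP] for purely coclosed structures in higher step. We give a uniform proof.

**Lemma 7.** *If $\dim\mathfrak n'\ge2$ and $\mathfrak n$ has a coclosed structure, then it has a purely coclosed one.*

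*Proof.* Put $s_\psi(\xi,\xi')=d\xi\wedge\xi'\wedge\psi=g(S\xi,\xi')\mathrm{vol}$. This is linear in $\psi$. For $\xi\in\ker S$ we have $d\xi\in\mathfrak g_2$, so
$$s_{d\varphi}(\xi,\xi)=d\xi\wedge d\xi\wedge\varphi=-|d\xi|^2\mathrm{vol}.$$
Replacing $\psi$ by $\psi+\varepsilon\,d\varphi$, we may therefore assume that $s_\psi$ is non-degenerate modulo closed forms. Equivalently, $\operatorname{im}S=\mathfrak n'$.

Choose a central unit vector $v\in\mathfrak n'$, and $\xi$ with $S\xi=v$. Define
$$d_t\eta=d\eta+t\,\eta(v)\,d\xi .$$
This is a central extension of $\mathfrak n/\mathbb Rv$ whose class is $1+t\xi(v)$ times that of $\mathfrak n$. Its matrix is $S+t\,v\otimes v$. By Lemma 2, $\varphi$ is purely coclosed for $t_0=-\operatorname{tr}S$. We are done unless $1+t_0\xi(v)=0$.

In that case $d_{t_0}$ is the trivial extension, which is still non-abelian. Put $\psi'=\psi+\varepsilon\,d_{t_0}\varphi$ with $\varepsilon\neq0$ small. By (13), the matrix $S'$ of $(d_{t_0},\psi')$ has non-zero trace.

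On the annihilator $v^0$, all the $d_t$ agree. This space is the $s_\psi$-orthogonal of $\xi$, and $s_\psi(\xi,\xi)\ne0$. So $s_\psi$, and hence $s_{\psi'}$, is non-degenerate on $v^0$ modulo closed forms.

The functional $\eta\mapsto d\xi\wedge\eta\wedge\psi'$ on $v^0$ is $O(\varepsilon)$. It vanishes on closed forms, because $\psi'-\psi$ is $d_{t_0}$-exact. Hence there is $\zeta\in v^0$ of size $O(\varepsilon)$ such that $F=d(\xi+\zeta)$ satisfies $F\wedge\eta\wedge\psi'=0$ for all $\eta\in v^0$. For the structure $\psi'$, this says $\pi F=\lambda v$, with $\lambda$ close to 1.

For $t\ne0$, the differential $\eta\mapsto d_{t_0}\eta+t\,\eta(v)F$ defines an algebra isomorphic to $\mathfrak n$. Its matrix $S'+t\lambda\,v\otimes v$ is symmetric, and it is traceless for one non-zero $t$. ∎

**Lemma 8.** *A purely coclosed structure whose $S$ is exceptional of rank 5 is a limit of non-exceptional purely coclosed structures.*

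*Proof.* **Step 1: reformulation.** Here $\mathcal K$ is the plane of closed 1-forms. By nilpotency, the filtration $V_1=\mathcal K$, $V_{i+1}=d^{-1}(\Lambda^2V_i)$ increases strictly until it reaches $V$.

Take an oriented orthonormal basis $k_1,k_2$ of $\mathcal K$. Put $z=k_1\times k_2$ and $\mathcal H=\langle k_1,k_2,z\rangle^\perp$. Then $V_2=\mathcal K\oplus\mathbb Re$, with $e\perp\mathcal K$ and $de=k_1k_2$. Thus $Se=z$.

Since $V_3\ne V_2$, the form $u\wedge e$ is exact for some non-zero $u\in\mathcal K$. Then $u\times e\in\operatorname{im}S=\mathcal K^\perp$, which forces $e\in\mathcal H$.

For $u\in\mathcal K$ define $f_u\in\mathcal K^\perp$ by $Sf_u=u\times e$. Since $g(f_u,z)=g(Sf_u,e)=0$, we have $f_u\in\mathcal H$. Put $f_i=f_{k_i}$ and
$$b(u,u')=\varphi(u',e,f_u).$$

The compression of $S$ to $\mathcal H$ kills $e$. Let $\Sigma$ be its restriction to the 3-space $\mathcal H\cap e^\perp$. On that space, $L_u$ compresses to an infinitesimal rotation about $u\times e$. Also $L_uz\in\mathcal K$. Therefore
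$$\rho(u)=-2|e|^{-2}\,g\big(\operatorname{adj}\Sigma\,(u\times e),u\times e\big)=-2|e|^{-2}\det\Sigma\cdot b(u,u).$$
Since $S$ is exceptional, $b=\mu\,g|_{\mathcal K}$ with $\mu\ne0$.

**Step 2: $\dim V_3=5$.** Otherwise, after rotating the basis, $V_3=\langle k_1,k_2,e,f_1\rangle$ with $df_1=k_1e$. The closed forms in $\Lambda^2V_3$ are spanned by $k_1k_2$, $k_1e$, $k_2e$ and $k_1f_1$. So $V_4=V_3\oplus\mathbb Rn$, with $dn=k_1f_1+c\,k_2e$ for some $c$. This gives $g(n,z)=g(Sn,e)=-\mu$.

Listing the closed forms in $\Lambda^2V_4$ in the same way, we find $n'\in V_5$ with
$$dn'=a(k_1n+c\,k_2f_1)+a'(k_2n-ef_1)+a''k_2e,\qquad(a,a')\ne(0,0).$$
But $0=g(Sn',k_1)=-2\mu a'$ and $0=g(Sn',k_2)=\mu a$, a contradiction.

**Step 3: the next generator.** So $df_u=u\wedge e$ for all $u\in\mathcal K$. Modulo $dV_3$, the closed forms in $\Lambda^2V_3$ are the forms $\sum m_{ij}k_if_j$ with $m$ symmetric. Hence there is $n\perp\mathcal K$ with $dn=\sum m_{ij}k_if_j$ and $m\ne0$.

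Then $Sn=\sum m_{ij}k_i\times f_j$ lies in $\mathcal H$. It is orthogonal to $z\times e$, because $g(k_i\times f_j,z\times e)=\mu\,g(k_j,k_i\times z)$ is skew in $i,j$. Moreover,
$$g(n,z)=g(Sn,e)=-\mu\operatorname{tr}m .$$
If $\operatorname{tr}m=0$, then $Sn\in\mathcal K\times e$, so $n\in V_3$, which is false. Thus $\operatorname{tr}m\ne0$.

**Step 4: perturbation.** A nearby coclosed structure $\psi'$ still has rank 5. Its form $b'$ is proportional to
$$(u,u')\mapsto u'\wedge e\wedge f_u\wedge\psi',$$
with the old $e$ and $f_u$. Indeed, up to scale, the new choices change this 3-form only by combinations of the exact forms $k_1k_2e$ and $k_1k_2f_u$.

Normalise $g'|_{\mathcal K}$ and $b'$ to have trace 2 in the basis $k_1,k_2$. Let $\chi(\psi')\in S^2_0\mathcal K$ be their difference. By Step 1, $\chi$ vanishes at exceptional structures. We show that $\chi$ is a submersion at $\psi$.

The form $\alpha=k_1\wedge n\wedge e\wedge f_{mk_2}$ is closed, because $k_1\wedge dn=k_1k_2f_{mk_2}$. Adding a multiple of $\alpha$ to $\psi$ does not change the normalised $b$, since $e\wedge\alpha=0$.

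Let $h\in S^2_0\mathcal K$. The variation of the metric in the direction $\alpha$, paired with $h$, is a fixed non-zero multiple of $\langle\alpha,h\cdot\psi\rangle$. This follows from the isomorphism $S^2_0V\cong\Lambda^4_{27}$, $h\mapsto h\cdot\psi$ [Br]. In the splitting of Section 3 with $(e_1,e_2,e_3)=(k_1,k_2,z)$,
$$h\cdot\psi=\pm z\wedge(hk_2\wedge\omega_1-hk_1\wedge\omega_2),\qquad\omega_i(e,f_u)=-\mu\,g(k_i,u).$$
Hence
$$\langle\alpha,h\cdot\psi\rangle=\pm\mu^2(\operatorname{tr}m)\,g(hk_2,mk_2).$$

If this vanishes for every choice of the unit vector $k_2$, then $hm+mh=0$. A non-zero $h$ is invertible, so this would give $\operatorname{tr}m=0$. Therefore $\chi$ is a submersion.

The exceptional structures near $\psi$ thus lie in a submanifold of codimension 2. By (13), the purely coclosed ones form a hypersurface. ∎

### Proof of Theorem A

The abelian case is trivial. Let $\varphi$ be coclosed. By Lemma 2, $S$ is symmetric of rank at most $\dim\mathfrak n'=7-b_1\le5$, and it suffices to show $g\in\mathcal G(S)$.

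*Part 2.* If $b_1\ge4$, apply Proposition 5. A 2-step algebra satisfies $7-b_1\le\binom{b_1}2$, so it has $b_1\ge4$.

If $\operatorname{im}S$ lies in an associative plane, Proposition 3 gives a reductive gauge algebra. Suppose that it does not, and that $\mathfrak n$ is 2-step. In the notation of Proposition 5, $\mathfrak n'=\langle p_1,p_2,p_3\rangle$ and $dp_a\in\Lambda^2\langle u,q_1,q_2,q_3\rangle$. By (12), $\pi$ is injective on this space, because $\mathsf s\neq0$. Hence $dp_a=\alpha_a\,u\wedge q_a$, and $\mathfrak n\cong\mathfrak n_{7,3,A}$.

*Part 3.* Let $\varphi$ be purely coclosed, so that $\operatorname{tr}S=0$. Rank at most 3 is covered by Proposition 5.

Suppose the rank is 4. By nilpotency, some non-zero exact 2-form lies in the second exterior power of the space of closed 1-forms. As $b_1\le3$, it is decomposable, say $k\wedge k'$. Then $k,k'\in\mathcal K$ and $k\times k'\in\operatorname{im}S=\mathcal K^\perp$. So $\varphi|_{\mathcal K}=0$, and Proposition 6(2) applies.

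Rank 5 occurs only when $b_1=2$. There Proposition 6(1) and Lemma 8 give the density statement.

*Part 1.* An invariant exact 1-form on the compact manifold $M$ vanishes. So an invariant solution with exact $\tau_1$ is coclosed.

Conversely, suppose $\mathfrak n$ has a coclosed structure. If $b_1\ge4$, use part 2. If $b_1\le3$, Lemma 7 provides a purely coclosed structure, and part 3 then provides a heterotic one. ∎
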